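\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{identity}{Identity}
{\theoremstyle{remark}\newtheorem{rem}{Remark}[section]}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\moy}[1]{\langle\,#1\,\rangle}
\newcommand{\la}{\lambda}
\newcommand{\hV}{\widehat V}

\begin{document}

\begin{center}
\textbf{\Large The open XXZ spin chain with arbitrary boundary fields:}

\medskip
\textbf{\Large scalar products and overlaps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

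\bigskip

\begin{abstract}
Kitanine, Maillet, Niccoli and Terras expressed the scalar products of separate states of the open XXZ spin-1/2 chain as determinants with a regular homogeneous limit. Their formulas require both states to be built on the same separation of variables (SoV) basis, and they reduce to a Slavnov determinant when the boundary fields obey a constraint. We go beyond both restrictions. Without the constraint, we write the scalar product of an eigenstate with a separate state of any degree as a determinant of the Baxter operator, and we obtain Slavnov and Gaudin formulas with explicit normalization. Our main result concerns two chains of length $N$ in which the field at one end takes two arbitrary values, so that their SoV bases differ. We prove that the normalized overlap of their eigenstates is a $2N\times 2N$ determinant divided by two $N\times N$ determinants, all written in terms of the two transfer matrix eigenvalues. The formula holds for the homogeneous chain and gives the transition probabilities of a general boundary quench.
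\end{abstract}

\section{Introduction}

The determinant formulas of Gaudin \cite{GMW81} and Slavnov \cite{Sla89} underlie most exact computations of form factors and correlation functions in integrable spin chains. For the open XXZ chain \cite{Skl88} with non-longitudinal boundary fields, the spectrum is described by a $T$-$Q$ equation with an inhomogeneous term \cite{CYSW13,KMN14}. The eigenstates can be constructed by separation of variables (SoV) after a gauge transformation which depends on one of the fields \cite{FKN14}.

In this framework, Kitanine, Maillet, Niccoli and Terras \cite{KMNT18} represented the scalar product of two separate states by determinants which are regular in the homogeneous limit. When one state solves a homogeneous $T$-$Q$ equation, which requires a constraint between the two boundaries, their result becomes a Slavnov determinant \cite[Theorems 5.2, 5.3]{KMNT18}. In all cases the two states must be expanded on the same SoV basis.

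The constraint has since been partly removed. Belliard, Pimenta and Slavnov \cite{BPS21} obtained a Slavnov determinant for generic boundaries and Bethe vectors with $N$ parameters. Their formula contains the overlap of the eigenstate with a reference vector, and they asked whether this factor is itself an Izergin-type determinant. Bargheer, Batmunkh and Ryan \cite{BBR26} computed the boundary one-point functions for generic boundaries. Under the constraint, Niccoli and Terras obtained a class of correlation functions \cite{NT22} and the scalar products of the XYZ chain \cite{NT24}.

The need for a common basis is a more serious obstacle, because a change of the boundary field usually changes the gauge. Overlaps between eigenstates before and after such a change are known when all fields are longitudinal \cite{AKT24}, and when one of the two values of the field is a special gauge invariant one \cite{NT26}. In both cases the two sets of eigenstates can still be built from the same operators. The generic case is stated as an open problem in \cite{NT26}.

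Here we solve this problem for the normalized overlap
\begin{equation}\label{overlap}
 \mathcal O(\tau,\tau')=\frac{\moy{\tau\,|\,\tau'}\,\moy{\tau'\,|\,\tau}}{\moy{\tau\,|\,\tau}\,\moy{\tau'\,|\,\tau'}} .
\end{equation}
The fixed field at one end and the two values of the field at the other end are arbitrary. The answer has the form of the SoV determinants of \cite{KMNT18}, with the scalar boundary weight replaced by a $2\times2$ matrix (Theorems~\ref{th-inh} and \ref{th-hom}). We also complete the theory within one SoV basis. Theorem~\ref{th-baxter} treats separate states of any degree without the constraint, and evaluates the SoV analogue of the factor left open in \cite{BPS21}.

The proof of the overlap formula uses no basis. We show that the boundary form factors satisfy a closed linear system, whose determinant must vanish with the overlap. We then compare the two sides on a compact curve of eigenvalues. Linear systems for scalar products appear in \cite{BS19,BPS21}, and ours is of the same kind as the discrete functional equations for density matrices of \cite{AK12}. The shape of the formula was suggested by analogy with Ichino's triple product formula \cite{Ich08}, which plays no role in the proofs.

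Section~\ref{sec-model} introduces the model and its spectrum. Section~\ref{sec-sp} deals with scalar products in a fixed SoV basis. Section~\ref{sec-overlap}, which does not depend on Section~\ref{sec-sp}, contains the overlap formula. The technical steps are proved in three appendices.

\section{The open spin-1/2 XXZ quantum chain}\label{sec-model}

\subsection{Transfer matrices}

We consider on $\mathcal H=(\mathbb C^2)^{\otimes N}$ the Hamiltonian
\begin{equation}\label{Ham}
 H=\sum_{n=1}^{N-1}\big[\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\cosh\eta\,\sigma^z_n\sigma^z_{n+1}\big]
 +\sinh\eta\,\big(\mathbf k^-\!\cdot\boldsymbol\sigma_1+\mathbf k\cdot\boldsymbol\sigma_N\big),
\end{equation}
with $\mathbf k,\mathbf k^-\in\mathbb C^3$. We assume $\sinh2\eta\neq0$, apart from an auxiliary limit $\eta\to0$. The $R$-matrix is
\begin{equation}
 R(u)=\begin{pmatrix}\sinh(u+\eta)&0&0&0\\0&\sinh u&\sinh\eta&0\\0&\sinh\eta&\sinh u&0\\0&0&0&\sinh(u+\eta)\end{pmatrix}.
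\end{equation}
It is convenient to parametrize the boundary matrices linearly, by $k=(k_0,\mathbf k)\in\mathbb C^4$:
\begin{equation}
 K_k(u)=k_0\cosh u+\sinh u\cosh u\,(k_1\sigma^x+k_2\sigma^y)+k_3\sinh u\,\sigma^z .
\end{equation}
For a $2\times2$ matrix we write $\bar X=\tr X-X$. Then $\bar K_k(u)=K_k(-u)$. We set
\begin{equation}
 (k,l)_u=\tfrac12\tr\big[\bar K_k(u)K_l(u)\big],\qquad\text{so that}\quad (k,k)_u=\det K_k(u).
\end{equation}
Given inhomogeneities $\xi_1,\dots,\xi_N$, and with $u=\la-\eta/2$, let
\begin{align}
 \mathcal U_0(\la)&=R_{0N}(u-\xi_N)\cdots R_{01}(u-\xi_1)\,K_{k^-}(u)\,R_{01}(u+\xi_1)\cdots R_{0N}(u+\xi_N),\\
 \mathcal T_k(\la)&=\tr_0\big[K_k(\la+\eta/2)\,\mathcal U_0(\la)\big],
\end{align}
where the $K$-matrices act on the auxiliary space $0$. For fixed $k$ the operators $\mathcal T_k(\la)$ commute. For $\xi_n=0$ and $k_0=k_0^-=1$, the derivative of $\mathcal T_k$ at $\eta/2$ gives $H$, up to a factor and an additive constant \cite{Skl88}.

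We use the notations
\begin{gather*}
 x(\la)=\sinh^2\la,\qquad \xi_n^\pm=\xi_n\pm\eta/2,\qquad x_n^\pm=x(\xi_n^\pm),\\
 W(\la)=\prod_{n=1}^N\big(x(\la)-x(\xi_n)\big),\qquad \omega(\la)=\sinh(2\la+\eta)\sinh(2\la-\eta),\\
 \hV(z)=\prod_{i<j}\big(x(z_j)-x(z_i)\big),\qquad \mathcal V=\hV(\xi)\prod_{n=1}^N\sinh2\xi_n .
\end{gather*}
The inhomogeneities are called \emph{generic} if the $2N$ numbers $x_n^\pm$ are pairwise distinct, if $\sinh(2\xi_n\pm\eta)$ and $\sinh(2\xi_n\pm2\eta)$ are non-zero, and if all the $K$-matrices under consideration are invertible at all the $\xi_n$.

We recall from \cite[Section 4]{KMNT18} that $\mathcal T_k(\la)$ is a polynomial in $x(\la)$ of degree at most $N+2$. Its coefficient of $x^{N+2}$ is $2(k_1k_1^-+k_2k_2^-)$, and
\begin{equation}\label{values}
 \mathcal T_k(\tfrac\eta2)=2k_0k_0^-\cosh\eta\;W(\eta),\qquad
 \mathcal T_k(\tfrac{\eta+i\pi}2)=-2k_3k_3^-\cosh\eta\;W(\eta+\tfrac{i\pi}2).
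\end{equation}
These two points are the zeros of $\omega$, which has degree two in $x$. Hence
\begin{equation}\label{decomp}
 \mathcal T_k(\la)=\theta_k(\la)+\omega(\la)\sum_{j=1}^N\mathcal I_j(k)\,x(\la)^{j-1},
\end{equation}
where $\theta_k$ is a scalar polynomial in $x$, and both $\theta_k$ and $\mathcal I_j(k)$ are linear in $k$.

By an eigenvalue $\tau(\la)$ we mean a joint eigenvalue of this family. It is \emph{simple} if its generalized eigenspace has dimension one. In that case $\tau$ and the projector $\ket\tau\bra\tau/\moy{\tau\,|\,\tau}$ depend holomorphically on the parameters.

\subsection{Local form of the transfer matrix and spectrum}

Let us define
\begin{gather}
 \mathsf t_n^\pm(k)=\frac{\mathcal T_k(\xi_n^\pm)}{\sinh\eta\,\sinh(2\eta\pm2\xi_n)},\qquad
 t(\xi)=\frac{\tau(\xi+\eta/2)}{\sinh\eta\,\sinh(2\eta+2\xi)},\\
 d(\xi)=\frac{\det K_{k^-}(\xi)\;W(\xi+\eta)\,W(\xi-\eta)}{\sinh^2\eta\,\sinh(\eta+2\xi)\sinh(\eta-2\xi)},\qquad d_n=d(\xi_n).
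\end{gather}
The eigenvalue of $\mathsf t_n^\pm(k)$ is $t_n^\pm=t(\pm\xi_n)$. The next lemma is a form of the reconstruction of local operators \cite{Wan00}. It is proved in Appendix~\ref{app-local}.

\begin{lemma}\label{lem-local}
For generic inhomogeneities there are operators $U_n^\pm$ and algebra embeddings $\iota_n:\End\mathbb C^2\to\End\mathcal H$, independent of $k$, such that
\begin{equation}\label{local}
 \mathsf t_n^+(k)=U_n^+\,\iota_n\big(K_k(\xi_n)\big),\qquad
 \mathsf t_n^-(k)=\iota_n\big(\bar K_k(\xi_n)\big)\,U_n^-,\qquad
 U_n^-U_n^+=d_n\neq0 .
\end{equation}
If the $x(\xi_n)$ are distinct, these objects are holomorphic at $\eta=0$. There $\iota_n(X)$ is $X$ acting on site $n$, and
\[
 U_n^\pm=c_n\,\iota_n\big(K_{k^-}(\pm\xi_n)\big),\qquad c_n=\prod_{m\ne n}\big(x(\xi_n)-x(\xi_m)\big).
\]
\end{lemma}

In particular, every eigenvalue satisfies the known equations \cite{CYSW13,FKN14}
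\begin{equation}\label{spec}
 t_n^+\,t_n^-=d_n\det K_k(\xi_n),\qquad 1\le n\le N.
\end{equation}
We view them as equations for the polynomial $\hat\tau=(\tau-\theta_k)/\omega$, of degree less than $N$. A variation of $\hat\tau$ changes $t_n^\pm$ by $\pm\delta\hat\tau(x_n^\pm)\sinh2\xi_n/\sinh\eta$. The Jacobian of \eqref{spec} is therefore a non-zero multiple of
\begin{equation}\label{Jac}
 \mathcal J_\tau=\det_{1\le n,j\le N}\big[t_n^-\,(x_n^+)^{j-1}-t_n^+\,(x_n^-)^{j-1}\big].
\end{equation}
Each row is an odd function of $\xi_n$, so that $\mathcal J_\tau/\mathcal V$ has a homogeneous limit.

\begin{proposition}\label{prop-simple}
Let the inhomogeneities be generic or all zero. An eigenvalue $\tau$ is simple if and only if $\mathcal J_\tau/\mathcal V\neq0$.
\end{proposition}

\begin{proof}
Let first the $\xi_n$ be generic. The quadratic parts of \eqref{spec} are proportional to $\hat\tau(x_n^+)\hat\tau(x_n^-)$, and they vanish simultaneously only for $\hat\tau=0$. So \eqref{spec} has $2^N$ solutions counted with multiplicity, and they depend continuously on the parameters. By Lemma~\ref{lem-local}, there are $2^N$ distinct eigenvalues at a generic point with $\eta=0$, and hence on a dense set of parameters. On this set the eigenvalues are all the solutions. By continuity, the multiplicity of an eigenvalue always equals its multiplicity as a solution.

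For small $\xi_n$, consider the function
\[
 \big[t(\xi)t(-\xi)-d(\xi)\det K_k(\xi)\big]/\sinh^2\xi .
\]
It is even, and it is regular at $\xi=0$ by \eqref{values}. We replace \eqref{spec} by the vanishing of its $N$ successive divided differences at the nodes $x(\xi_n)$. This system is holomorphic at $\xi_n=0$, and its Jacobian is a non-zero multiple of $\mathcal J_\tau/\mathcal V$. At $\xi_n=0$, the vanishing of the quadratic parts means that
\[
 \hat\tau\big(x(\xi+\tfrac\eta2)\big)\,\hat\tau\big(x(\xi-\tfrac\eta2)\big)=O(\xi^{2N}).
\]
Then $\hat\tau$ has a zero of order $N$ at $x(\eta/2)$, so $\hat\tau=0$. The same argument now applies.
\end{proof}

\begin{rem}\label{rem-simple}
The homogeneous chain has simple spectrum for all couplings outside an algebraic hypersurface. It suffices to find one point where $H$ is non-degenerate. Take $\cosh\eta=0$ and a single longitudinal field $h$ at site $N$. Up to a constant, the energies are the subset sums of the eigenvalues $e_j(h)$ of a Jacobi matrix with a corner entry proportional to $h$. Its characteristic polynomial is irreducible, being affine in $h$ with coprime coefficients, so monodromy permutes the $e_j$ transitively. Exactly one of them is unbounded as $h\to\infty$. They are thus linearly independent functions of $h$, and the subset sums are distinct for generic $h$.
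\end{rem}

\section{Scalar product of an eigenstate with a separate state}\label{sec-sp}

In this section the inhomogeneities are generic, $k_0=k_0^-=1$, and $k_1^2+k_2^2\ne0$, and likewise for $k^-$. We choose $\mathsf a(u)=\prod_{i=1}^4\sinh(u+a_i)/\sinh a_i$ such that
\[
 \mathsf a(u)\,\mathsf a(-u)=\det K_k(u)\det K_{k^-}(u),\qquad \mathsf a(i\pi/2)=-k_3k_3^- .
\]
These are the functions $\mathbf a_{\boldsymbol\varepsilon}(u+\eta/2)$ of \cite{KMNT18}. We put
\begin{gather}
 \mathbf A(\la)=\frac{\sinh(2\la+\eta)}{\sinh2\la}\,\mathsf a(\la-\tfrac\eta2)\,W(\la+\tfrac\eta2),\\
 \mathfrak f_r=\frac12\bigg[k_1k_1^-+k_2k_2^--\frac{\cosh\big(\sum_ia_i+(N-1-2r)\eta\big)}{\prod_i\sinh a_i}\bigg].
\end{gather}
The boundary constraint of \cite{KMNT18} is $\mathfrak f_M=0$ for some $M\le N$.

We use two results of \cite{KMNT18}, which hold whenever the SoV basis exists. By Proposition 5.1 there, the scalar product $\moy{Q\,|\,P}$ of two separate states equals $\mathcal S[PQ]$ up to an explicit factor independent of $P$ and $Q$, where
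\begin{equation}\label{defS}
 \mathcal S[\phi]=\frac1{\mathcal V}\det_{1\le n,j\le N}\Big[\mathsf a(-\xi_n)\,\phi(\xi_n^+)\,(x_n^-)^{j-1}-\mathsf a(\xi_n)\,\phi(\xi_n^-)\,(x_n^+)^{j-1}\Big].
\end{equation}
By Theorem 4.1 there, the left eigenstate with eigenvalue $\tau$ is $\bra Q$, where $Q$ is any non-vanishing function on the points $\xi_n^\pm$ such that
\begin{equation}\label{discreteQ}
 \tau(\xi_n^+)\,Q(\xi_n^+)=\mathbf A(\xi_n^+)\,Q(\xi_n^-),\qquad
 \tau(\xi_n^-)\,Q(\xi_n^-)=\mathbf A(-\xi_n^-)\,Q(\xi_n^+).
\end{equation}
This is true for every choice of $\mathsf a$, so nothing is lost by using the same $\mathsf a$ for both states. We denote by $\mathcal Z[\phi]$ the expression \eqref{defS} with $\mathsf a$ replaced by $1$.

The Baxter operator acts on polynomials $\psi$ in $x$ by
\begin{equation}
 (\mathcal L\psi)(\la)=\frac{\tau(\la)\psi(\la)-\mathbf A(\la)\psi(\la-\eta)-\mathbf A(-\la)\psi(\la+\eta)}{\omega(\la)} .
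\end{equation}
The numerator is even and $i\pi$-periodic, so its possible simple poles at $\sinh2\la=0$ are absent. By \eqref{values} it vanishes at the zeros of $\omega$. Thus $\mathcal L\psi$ is a polynomial in $x$, and its behavior at infinity gives
\begin{equation}\label{lead}
 \mathcal L\,x^r=\mathfrak f_r\,x^{N+r}+\text{lower order terms}.
\end{equation}

\begin{theorem}\label{th-baxter}
Let $\tau$ be an eigenvalue and let $Q$ satisfy \eqref{discreteQ}. For any $m\ge0$ and any $P=\prod_{i=1}^m\big(x-x(p_i)\big)$,
\begin{equation}\label{baxter}
 \mathcal S[PQ]\,\prod_{r=0}^{m-1}\mathfrak f_r=(-1)^{mN}\,\mathcal S[Q]\;
 \frac{\det_{1\le i,j\le m}\big[(\mathcal Lx^{j-1})(p_i)\big]}{\hV(p)} .
\end{equation}
The normalization factor $\mathcal S[Q]$ satisfies
\begin{equation}\label{recip}
 \mathcal S[Q]\;\mathcal Z[Q]=\prod_{r=0}^{N-1}\mathfrak f_r\;\prod_{n=1}^NQ(\xi_n^+)\,Q(\xi_n^-).
\end{equation}
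\end{theorem}

The determinant in \eqref{baxter} contains no Bethe roots, and depends on the inhomogeneities only through $W$ and $\tau$. For polynomial $\phi$, the quantities $\mathcal S[\phi]$ and $\mathcal Z[\phi]$ are regular at $\xi_n=0$, since their rows are odd in $\xi_n$.

\begin{proof}
For $h\in\{\pm\}^N$ let $\xi^h=(\xi_1^{h_1},\dots,\xi_N^{h_N})$. Expanding the rows of \eqref{defS} gives
\[
 \mathcal V\,\mathcal S[\phi]=\sum_h\hV(\xi^{-h})\prod_nh_n\,\mathsf a(-h_n\xi_n)\,\phi(\xi_n^{h_n}).
\]
A comparison of the factors pair by pair shows that \cite[Section 4.4]{KMNT18}
\[
 \frac{\hV(\xi^{-h})}{\hV(\xi^{h})}=\frac{\hV(\xi^-)}{\hV(\xi^+)}\prod_{n:\,h_n=-}\bigg(-\frac{\sinh(2\xi_n-\eta)\,W(\xi_n+\eta)}{\sinh(2\xi_n+\eta)\,W(\xi_n-\eta)}\bigg).
\]
Summing again over $h$, we get $\mathcal S[PQ]=c\,\det_N[\ell_n(Px^{j-1})]$, where $c$ is independent of $P$ and
\[
 \ell_n(\phi)=\frac{\omega(\xi_n^+)\,Q(\xi_n^+)}{\mathbf A(\xi_n^+)}\,\phi(\xi_n^+)+\frac{\omega(\xi_n^-)\,Q(\xi_n^-)}{\mathbf A(-\xi_n^-)}\,\phi(\xi_n^-).
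\]
Since $\mathbf A(\mp\xi_n^\pm)=0$, the relations \eqref{discreteQ} give
\begin{equation}\label{Lxi}
 \frac{\omega(\xi_n^\pm)\,Q(\xi_n^\pm)}{\mathbf A(\pm\xi_n^\pm)}\,(\mathcal L\psi)(\xi_n^\pm)
 =Q(\xi_n^\mp)\,\psi(\xi_n^\pm)-Q(\xi_n^\pm)\,\psi(\xi_n^\mp).
\end{equation}
Hence $\ell_n(\mathcal L\psi)=0$. This is the self-adjointness property used in \cite{CGL19,BBR26}.

Let $\Delta$ be the determinant, in the monomial basis, of the map
\[
 \phi\mapsto\big(\ell_1(\phi),\dots,\ell_N(\phi),\phi(p_1),\dots,\phi(p_m)\big)
\]
on polynomials of degree less than $N+m$. We evaluate this map on the two families
\[
 (1,\dots,x^{N-1},\mathcal L1,\dots,\mathcal Lx^{m-1}),\qquad (1,\dots,x^{m-1},P,\dots,Px^{N-1}).
\]
Both matrices have a zero block. Using \eqref{lead} for the first family, we find
\begin{align*}
 \Delta\prod_{r<m}\mathfrak f_r&=\det_N\big[\ell_n(x^{j-1})\big]\,\det_m\big[(\mathcal Lx^{j-1})(p_i)\big],\\
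 \Delta&=(-1)^{mN}\,\hV(p)\,\det_N\big[\ell_n(Px^{j-1})\big].
\end{align*}
This proves \eqref{baxter}.

Now take $m=N$ and $p_n=\xi_n^+$. By \eqref{defS} and \eqref{Lxi},
\begin{align*}
 \mathcal S[PQ]&=(-1)^N\,\frac{\hV(\xi^+)}{\mathcal V}\prod_n\mathsf a(\xi_n)\,P(\xi_n^-)\,Q(\xi_n^-),\\
 \det_N\big[(\mathcal Lx^{j-1})(\xi_n^+)\big]&=(-1)^N\,\mathcal V\,\mathcal Z[Q]\prod_n\frac{\mathsf a(\xi_n)\,W(\xi_n+\eta)}{\sinh2\xi_n\,\sinh(2\xi_n+\eta)\,Q(\xi_n^+)} .
\end{align*}
Moreover,
\[
 \prod_n\frac{P(\xi_n^-)}{W(\xi_n+\eta)}=(-1)^N\prod_{n,l}\frac{\sinh(\xi_n+\xi_l)}{\sinh(\xi_n+\xi_l+\eta)}
 =(-1)^N\frac{\hV(\xi)^2}{\hV(\xi^+)^2}\prod_n\frac{\sinh2\xi_n}{\sinh(2\xi_n+\eta)} .
\]
Substituting these three expressions into \eqref{baxter} yields \eqref{recip}.
\end{proof}

Formula \eqref{baxter} degenerates only if $\mathfrak f_M=0$ for some $M<m$. The constrained case is the one studied in \cite{KMNT18}, so we now suppose that $\mathfrak f_r\ne0$ for $0\le r<N$. By \cite[Theorem 4.2]{KMNT18}, we may then take $Q=\prod_{j=1}^N(x-y_j)$, with $y_j=x(q_j)$, to be the solution of
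\[
 \tau(\la)\,Q(\la)=Y(\la):=\mathbf A(\la)Q(\la-\eta)+\mathbf A(-\la)Q(\la+\eta)+\mathfrak f_N\,\omega(\la)\,W(\la+\tfrac\eta2)\,W(\la-\tfrac\eta2).
\]

\begin{corollary}\label{cor-slavnov}
Suppose that the $y_j$ are distinct, and let
\[
 \mathcal K=\frac{(-\sinh\eta)^N}{\hV(\xi)}\det_{1\le n,j\le N}\bigg[\frac1{(x_n^+-y_j)(x_n^--y_j)}\bigg]
\]
be the normalized Tsuchiya determinant \cite{Tsu98}. Then $\mathcal K\ne0$, and for $P$ of degree $N$,
\begin{align}
 \mathcal S[PQ]&=\frac1{\mathcal K\,\hV(p)}\prod_{i=1}^N\frac{Q(p_i)}{\omega(p_i)}\;\det_N\bigg[\frac{\partial\tau(p_i)}{\partial y_j}\bigg],\label{slav}\\
 \mathcal S[Q^2]&=\frac1{\mathcal K\,\hV(q)}\prod_{i=1}^N\frac1{\omega(q_i)}\;\det_N\bigg[\frac{\partial Y(q_i)}{\partial y_j}\bigg].\label{gaudin}
\end{align}
Here $\tau=Y/Q$ is regarded as a function of the $y_j$. In \eqref{gaudin} the derivative also acts on the argument $q_i$.
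\end{corollary}

\begin{proof}
We eliminate $\mathcal S[Q]$ between \eqref{baxter} and \eqref{recip}. In both remaining determinants we replace the basis $x^{j-1}$ by $Q_j=Q/(x-y_j)$, which leaves their ratio unchanged. It remains to use
\begin{gather*}
 Q(\xi_n^+)Q_j(\xi_n^-)-Q(\xi_n^-)Q_j(\xi_n^+)=\frac{\sinh\eta\,\sinh2\xi_n\;Q(\xi_n^+)\,Q(\xi_n^-)}{(x_n^+-y_j)(x_n^--y_j)},\\
 (\omega\,\mathcal LQ_j)(p_i)=Q(p_i)\,\frac{\partial\tau(p_i)}{\partial y_j},\qquad
 (\omega\,\mathcal LQ_j)(q_i)=\frac{\partial Y(q_i)}{\partial y_j}.\qedhere
\end{gather*}
\end{proof}

The Jacobian in \eqref{slav} is the one found in \cite{BPS21}. The new ingredient in this corollary is the explicit normalization.

\section{Overlap of eigenstates for different boundary fields}\label{sec-overlap}

We now fix $\eta$, the $\xi_n$ and $k^-$. We consider an eigenvalue $\tau$ of $\mathcal T_k$ and an eigenvalue $\tau'$ of $\mathcal T_{k'}$. No relation is assumed between $k$, $k'$ and $k^-$.

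\subsection{Determinant representations}

With $w_{\alpha\beta}=k_\alpha k'_\beta-k_\beta k'_\alpha$, let
\begin{equation}
 \delta(x)=w_{03}^2+(1+x)(w_{01}^2+w_{02}^2)-x\,(w_{13}^2+w_{23}^2)-x(1+x)\,w_{12}^2 .
\end{equation}
Lagrange's identity gives $(k,k')_u^2-(k,k)_u(k',k')_u=x(1+x)\,\delta(x)$ for $x=x(u)$. We define
\begin{equation}\label{defm}
 \mathsf n(x)=\begin{pmatrix}iw_{12}x&1\\ \delta(x)+w_{12}^2x^2&-iw_{12}x\end{pmatrix},\qquad
 \mathsf m(u)=(k,k')_u+\sinh u\cosh u\;\mathsf n\big(x(u)\big).
\end{equation}
The matrix $\mathsf n$ is traceless and affine in $x$, and $\mathsf n^2=\delta$. Therefore
\begin{equation}\label{detm}
 \mathsf m(u)\,\mathsf m(-u)=\det\mathsf m(u)=\det K_k(u)\,\det K_{k'}(u).
\end{equation}
The two eigenvalues enter through the functions
\begin{align}
 C_\tau(\xi)&=\frac{\sinh(2\eta-2\xi)}{\sinh(2\eta+2\xi)}\,\frac{\tau(\xi+\eta/2)}{\tau(\xi-\eta/2)},\\
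 \mathsf C_{\tau,\tau'}(\xi)&=\frac{\sinh(2\eta-2\xi)}{\sinh(2\eta+2\xi)}\,\frac{\tau(\xi+\eta/2)}{\tau'(\xi-\eta/2)}\,\frac{\mathsf m(\xi)}{\det K_k(\xi)} .
\end{align}
For an $r\times r$ matrix function $\mathsf C$, with $r=1$ or $2$, we set
\[
 G_j(\xi)=x(\xi+\tfrac\eta2)^{j-1}\,\mathbf 1_r-x(\xi-\tfrac\eta2)^{j-1}\,\mathsf C(\xi),
\]
and we introduce the block determinants of size $rN$
\begin{equation}\label{defG}
 \mathcal G[\mathsf C]=\det_{1\le n,j\le N}\big[G_j(\xi_n)\big],\qquad
 \mathcal G_0[\mathsf C]=\det_{1\le n,j\le N}\big[\partial_\xi^{2n-1}G_j(\xi)\big|_{\xi=0}\big].
\end{equation}

\begin{theorem}\label{th-inh}
Let $k,k',k^-\in\mathbb C^4$, let the inhomogeneities be generic, and let $\tau$, $\tau'$ be simple. Then the normalized overlap \eqref{overlap} is
\begin{equation}\label{main}
 \mathcal O(\tau,\tau')=\frac{\mathcal G[\mathsf C_{\tau,\tau'}]}{\mathcal G[C_\tau]\;\mathcal G[C_{\tau'}]},
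\end{equation}
and the denominator does not vanish.
\end{theorem}

\begin{theorem}\label{th-hom}
Let $\xi_1=\dots=\xi_N=0$ and $k_0=k_0'=k_0^-=1$, with arbitrary fields $\mathbf k,\mathbf k',\mathbf k^-$. For all simple eigenvalues $\tau$, $\tau'$,
\begin{equation}\label{mainhom}
 \mathcal O(\tau,\tau')=\frac{\mathcal G_0[\mathsf C_{\tau,\tau'}]}{\mathcal G_0[C_\tau]\;\mathcal G_0[C_{\tau'}]},
\end{equation}
and the denominator does not vanish.
\end{theorem}

By Remark~\ref{rem-simple}, Theorem~\ref{th-hom} covers all pairs of eigenstates for generic couplings. For non-degenerate levels of Hermitian Hamiltonians, \eqref{mainhom} is the transition probability after the quench $\mathbf k\to\mathbf k'$.

\begin{rem}
By Identity~\ref{id-inv} of Appendix~\ref{app-m}, $\mathsf n$ may be replaced by any traceless affine matrix with square $\delta$. If $\delta$ is the square of a polynomial, we can take $\mathsf n$ diagonal, and the numerator splits into two $N\times N$ determinants. This happens for two longitudinal fields and for $k=(1,0,0,1)$, which are the situations of \cite{AKT24} and \cite{NT26}. For generic fields $\delta$ is not a square.
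\end{rem}

\begin{rem}
For $N=1$ the energies are $e\sinh\eta$, where $e^2=\mathbf b\cdot\mathbf b$ and $\mathbf b=\mathbf k+\mathbf k^-$. One finds $\partial_\xi C_\tau(0)=2e$ and $\partial_\xi\mathsf C_{\tau,\tau'}(0)=e+e'+\mathsf n(0)$, with $\mathsf n(0)^2=(\mathbf b-\mathbf b')^2$. So \eqref{mainhom} gives the expected value $(ee'+\mathbf b\cdot\mathbf b')/2ee'$.
\end{rem}

\subsection{Linear equations for the boundary form factors}

Quantities attached to $\tau'$ carry a prime. By \eqref{spec},
\begin{equation}\label{Cxi}
 \mathsf C_{\tau,\tau'}(\xi_n)=\frac{d_n}{t_n^-\,t_n'^-}\;\mathsf m(\xi_n).
\end{equation}
Since $\delta$ and $(k,k')_u$ are symmetric in $k$ and $k'$, Identity~\ref{id-inv} shows that $\mathcal G[\mathsf C_{\tau,\tau'}]=\mathcal G[\mathsf C_{\tau',\tau}]$.

\begin{proposition}\label{prop-vanish}
Let the inhomogeneities be generic, and let $k,k'$ be linearly independent. Suppose that $\moy{\tau\,|\,\tau'}=0$, and that $\bra\tau\iota_n(X)\ket{\tau'}\ne0$ for some $n$ and $X$. Then $\mathcal G[\mathsf C_{\tau,\tau'}]=0$.
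\end{proposition}

\begin{proof}
For $l\in\mathbb C^4$ define
\[
 \phi(x)(l)=\sum_{j=1}^N\bra\tau\mathcal I_j(l)\ket{\tau'}\,x^{j-1},\qquad
 \Phi_n^\pm(l)=\bra\tau\mathsf t_n^\pm(l)\ket{\tau'} .
\]
As $\moy{\tau\,|\,\tau'}=0$, these linear forms vanish on $k$ and on $k'$. For the same reason the scalar term of \eqref{decomp} drops out, and
\begin{equation}\label{Phi}
 \Phi_n^\pm=\pm\frac{\sinh2\xi_n}{\sinh\eta}\,\phi(x_n^\pm).
\end{equation}

Fix $n$ and identify $l$ with $L=K_l(\xi_n)$. This is an isomorphism from $\mathbb C^4$ to $\End\mathbb C^2$, under which $k,k'$ become $K,K'$. Lemma~\ref{lem-local} gives
\[
 \mathsf t_n^-(K)\,\mathsf t_n^+(L)=d_n\,\iota_n(\bar KL),\qquad
 \mathsf t_n^-(K'\bar X)=\iota_n(X)\,\mathsf t_n^-(K').
\]
Taking matrix elements, we get
\begin{equation}\label{two}
 t_n^-\,\Phi_n^+(L)=d_n\,\bra\tau\iota_n(\bar KL)\ket{\tau'},\qquad
 \Phi_n^-(K'\bar X)=t_n'^-\,\bra\tau\iota_n(X)\ket{\tau'} .
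\end{equation}
The first relation and our hypothesis show that $\phi\ne0$. In the second one we take $X=\bar KL$, and use $\bar X=\tr X-X$ and $\Phi_n^-(K')=0$. This gives
\[
 t_n^-\,t_n'^-\,\Phi_n^+(L)=-d_n\,\Phi_n^-(K'\bar KL).
\]

The polynomial $\phi$ takes its values in the dual of the plane $E=\mathbb C^4/\mathrm{span}(k,k')$, which does not depend on $n$. By Identity~\ref{id-m} of Appendix~\ref{app-m}, the transpose of $L\mapsto K'\bar KL$ acts on $E^*$ as $\tilde{\mathsf m}(\xi_n)$. Here $\tilde{\mathsf m}$ has the form \eqref{defm}, with $\mathsf n$ replaced by another traceless affine matrix with square $\delta$. With \eqref{Phi} we obtain
\[
 \phi(x_n^+)-\frac{d_n}{t_n^-\,t_n'^-}\;\tilde{\mathsf m}(\xi_n)\,\phi(x_n^-)=0,\qquad 1\le n\le N.
\]
These are $2N$ linear equations for the $2N$ coefficients of $\phi$, and they have a non-zero solution. By \eqref{Cxi} and Identity~\ref{id-inv}, their determinant is $\mathcal G[\mathsf C_{\tau,\tau'}]$.
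\end{proof}

\subsection{Proof of the determinant representations}

Let $\Lambda$ be a line in the projective space $\mathbb P^3$ of boundary parameters. Let $\mathcal C$ be the set of pairs $(k',\tau')$, up to a common factor, such that $k'$ lies over $\Lambda$ and $\tau'$ is a function of the form \eqref{decomp} which solves \eqref{spec} for $k'$. By interpolation, the $t_n'^-$ are linear forms in $(k',t_1'^+,\dots,t_N'^+)$. In these coordinates $\mathcal C$ is an intersection of $N$ quadrics in $\mathbb P^{N+1}$. The following lemma is proved in Appendix~\ref{app-curve}.

\begin{lemma}\label{lem-curve}
There is a non-empty open set of parameters $(\eta,\xi,k^-,k,\Lambda)$ on which the inhomogeneities are generic for $k$ and $k^-$, the spectrum of $\mathcal T_k$ is simple, $k\notin\Lambda$, and the following properties hold.
\begin{enumerate}
\item[(a)] $\mathcal C$ is a smooth, compact and connected curve, on which $k'\neq0$.
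\item[(b)] At each point of $\mathcal C$ the right and left eigenspaces are lines. They have local holomorphic generators $\ket{\tau'}$ and $\bra{\tau'}$.
\item[(c)] For each eigenvalue $\tau$ of $\mathcal T_k$, the zeros of $\moy{\tau\,|\,\tau'}\moy{\tau'\,|\,\tau}$ on $\mathcal C$ are simple. At each of them the hypotheses of Proposition~\ref{prop-vanish} hold, either for $(\tau,\tau')$ or for $(\tau',\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th-inh}]
We have $\mathcal J_\tau=\mathcal G[C_\tau]\prod_nt_n^-$, so the denominator of \eqref{main} is non-zero by Proposition~\ref{prop-simple}. Put $\mathcal D=\mathcal G[\mathsf C_{\tau,\tau'}]\prod_nt_n^-t_n'^-$. We take parameters as in Lemma~\ref{lem-curve}, fix $\tau$, and consider the ratio of the two sides of \eqref{main}:
\begin{equation}\label{ratio}
 \rho=\frac{\mathcal G[\mathsf C_{\tau,\tau'}]}{\mathcal G[C_\tau]\,\mathcal G[C_{\tau'}]\,\mathcal O(\tau,\tau')}
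 =\frac{\moy{\tau\,|\,\tau}}{\mathcal J_\tau}\cdot\frac{\moy{\tau'\,|\,\tau'}}{\mathcal J_{\tau'}}\cdot
 \frac{\mathcal D}{\moy{\tau\,|\,\tau'}\moy{\tau'\,|\,\tau}} .
\end{equation}
By Identity~\ref{id-inv}, $\rho$ is unchanged when $(k',\tau')$ is rescaled. It is thus a meromorphic function on $\mathcal C$. We show that it has no pole, working in a chart $k'=k^{(0)}+s\,k^{(1)}$ of $\Lambda$.

\smallskip\noindent\emph{The second factor of \eqref{ratio} is holomorphic.}
Denote by a dot the derivative in a local coordinate on $\mathcal C$. The tangent vector $(\dot s,\dot t_1'^+,\dots,\dot t_N'^+)$ never vanishes. As $\mathcal C$ is smooth, this vector is a non-vanishing holomorphic multiple of the vector of maximal minors of the Jacobian matrix of \eqref{spec}. So $\dot s$ and $\mathcal J_{\tau'}$ have the same zeros, with the same orders. Differentiating the eigenvalue equation gives
\[
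 \dot t_n'^+\,\moy{\tau'\,|\,\tau'}=\dot s\;\bra{\tau'}\mathsf t_n^+(k^{(1)})\ket{\tau'},\qquad 1\le n\le N.
\]
At a zero of $\dot s$ some $\dot t_n'^+$ is non-zero. Hence $\moy{\tau'\,|\,\tau'}/\dot s$ is holomorphic.

\smallskip\noindent\emph{The third factor is holomorphic.}
By \eqref{Cxi},
\[
 \mathcal D\,\prod_nt_n^-t_n'^-=\det\big[t_n^-t_n'^-\,(x_n^+)^{j-1}\,\mathbf 1_2-d_n\,(x_n^-)^{j-1}\,\mathsf m(\xi_n)\big].
\]
By \eqref{detm} and \eqref{spec}, $d_n^2\det\mathsf m(\xi_n)=t_n^+t_n^-t_n'^+t_n'^-$. Every $2\times2$ minor of the $n$-th pair of rows is therefore divisible by $t_n^-t_n'^-$. The Laplace expansion along these pairs shows that $\mathcal D$ is holomorphic. The zeros of $\moy{\tau\,|\,\tau'}\moy{\tau'\,|\,\tau}$ are simple by Lemma~\ref{lem-curve}(c). At each of them $\mathcal D$ vanishes, by Proposition~\ref{prop-vanish} and the symmetry of $\mathcal G$.

\smallskip
Since $\mathcal C$ is compact and connected, $\rho$ is constant on it. Now move $\Lambda$ slightly, keeping a general point of it fixed. The value of $\rho$ over this point does not change, and the lines sweep out an open set of $k'$. There is thus a constant $\rho_0$ such that
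\begin{equation}\label{rho0}
 \mathcal D=\rho_0\,\mathcal J_\tau\,\mathcal J_{\tau'}\,\mathcal O(\tau,\tau')
\end{equation}
for all $k'$ in an open set and all eigenvalues $\tau'$.

Consider the set of $k'$ for which the spectrum is simple and the $K_{k'}(\xi_n)$ are invertible. It is the complement of a proper algebraic subset, so it is connected, and it contains $k$. By analytic continuation \eqref{rho0} holds on this whole set. Take $k'=k$ and $\tau'=\tau$. Then $\delta=0$, so we may replace $\mathsf n$ by $0$, and $\mathsf C_{\tau,\tau}$ becomes $C_\tau\mathbf 1_2$. Thus $\mathcal D=\mathcal J_\tau^2\neq0$ and $\mathcal O=1$, which gives $\rho_0=1$.

We have proved \eqref{main} for all pairs of eigenvalues on an open set of $(\eta,\xi,k^-,k,k')$. The parameters with generic inhomogeneities and simple spectra form the complement of a proper analytic subset, which is connected and dense. The formula extends to this set by analytic continuation, and then to any pair of simple eigenvalues by continuity.
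\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-hom}]
We deform $\tau$ and $\tau'$ to small generic inhomogeneities, where they remain simple. Let $\mathsf C$ be one of the three functions in \eqref{main}. It is holomorphic in a fixed neighborhood of $\xi=0$ and depends continuously on the $\xi_n$. By \eqref{values}, $\mathsf C(0)=\mathbf 1$. By \eqref{spec} and \eqref{detm}, $\mathsf C(\xi_n)\,\mathsf C(-\xi_n)=\mathbf 1$. It follows that $G_j(-\xi_n)=-\mathsf C(-\xi_n)\,G_j(\xi_n)$, so that
\[
 \tfrac12\big[G_j(\xi_n)-G_j(-\xi_n)\big]=\tfrac12\big[\mathbf 1+\mathsf C(-\xi_n)\big]\,G_j(\xi_n).
\]
The matrix factor on the right does not depend on $j$ and tends to $\mathbf 1$. So in the limit we may replace $G_j$ by its odd part, which has the same odd derivatives at $0$. The usual confluence of a determinant of odd functions gives
\[
 \lim_{\xi_1,\dots,\xi_N\to0}\frac{\mathcal G[\mathsf C]}{\mathcal V^{\,r}}=\mathcal G_0[\mathsf C]\,\prod_{n=1}^N\big(2\,(2n-1)!\big)^{-r}.
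\]
These factors cancel in \eqref{main}. Finally $t(0)\neq0$, so $\mathcal G_0[C_\tau]$ is a non-zero multiple of the homogeneous value of $\mathcal J_\tau/\mathcal V$. It does not vanish, by Proposition~\ref{prop-simple}, and the same holds for $\tau'$.
\end{proof}

\section{Conclusion}

A constraint on the boundary fields is not needed for a fully normalized Slavnov formula, and a common SoV basis is not needed for a determinant representation of the normalized overlap. In both cases the main determinant can be written with the transfer matrix eigenvalues alone. Formula \eqref{mainhom} provides the spectral weights of the Loschmidt amplitude for any change of the field at one end. Its expansion to second order in $\mathbf k'-\mathbf k$ contains the products $\bra\tau\sigma_N^a\ket{\tau'}\bra{\tau'}\sigma_N^a\ket\tau$ which enter the boundary autocorrelation functions.

Several questions remain. We have computed the product \eqref{overlap}, but not the phase of each of its factors. We have not treated the scalar product of an eigenstate with an off-shell separate state in another gauge, nor a simultaneous change of both boundary fields. The thermodynamic limit of \eqref{mainhom} also remains to be studied.

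\appendix

\section{Proof of the local form of the transfer matrix}\label{app-local}

We prove Lemma~\ref{lem-local}. Let $\mathsf P$ be the permutation operator. We use $R(0)=\sinh\eta\,\mathsf P$, the relations $R\mathsf P=\mathsf PR$ and $R(u)R(-u)=\sinh(\eta+u)\sinh(\eta-u)$, and the boundary crossing relation \cite{GZ94}
\begin{equation}\label{cross}
 \tr_0\big[K_k(u+\eta)_0\,\mathsf P_{0N}\,R_{0N}(2u)\big]=\sinh(2u+2\eta)\,K_k(u)_N .
\end{equation}
To check \eqref{cross}, note that the map $X\mapsto\tr_0[X_0\mathsf P_{0N}R_{0N}(2u)]$ multiplies $1$ by $2\sinh(u+\eta)\cosh u$, $\sigma^z$ by $2\cosh(u+\eta)\sinh u$, and $\sigma^{x},\sigma^y$ by $\sinh2u$.

Take first $n=N$. Let $\mathcal U'_0(\la)$ be the monodromy matrix of the first $N-1$ sites. Let $U_N^\pm=\mathcal U'_N(\eta/2\pm\xi_N)$, where site $N$ plays the role of the auxiliary space. At $\la=\eta/2\pm\xi_N$ one of the two factors $R_{0N}$ is $\sinh\eta\,\mathsf P_{0N}$. Therefore
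\begin{align*}
 \mathcal T_k(\tfrac\eta2+\xi_N)&=\sinh\eta\;U_N^+\,\tr_0\big[K_k(\eta+\xi_N)_0\,\mathsf P_{0N}R_{0N}(2\xi_N)\big],\\
 \mathcal T_k(\tfrac\eta2-\xi_N)&=\sinh\eta\;\tr_0\big[K_k(\eta-\xi_N)_0\,\mathsf P_{0N}R_{0N}(-2\xi_N)\big]\,U_N^- .
\end{align*}
With \eqref{cross} and the evenness of $\mathcal T_k$, this gives the first two relations in \eqref{local}, with $\iota_N(X)=X_N$. Unitarity gives
\[
 U_N^-U_N^+=\det K_{k^-}(\xi_N)\prod_{m\ne N}\ \prod_{\epsilon,\epsilon'=\pm}\sinh(\eta+\epsilon\xi_N+\epsilon'\xi_m)=d_N .
\]

For general $n$, put $S_n=R_{n,n+1}(\xi_{n+1}-\xi_n)\cdots R_{nN}(\xi_N-\xi_n)$. This operator is invertible for generic inhomogeneities. By the Yang--Baxter equation, $S_n^{-1}\,\mathcal U_0\,S_n$ is the monodromy matrix in which site $n$ has been moved to the outermost position. We apply the previous computation to it and conjugate back, so that $\iota_n(X)=S_nX_nS_n^{-1}$.

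At $\eta=0$ we have $R(u)=\sinh u$. Then $S_n$ is a non-zero scalar, and the last assertion of the lemma follows.

\section{Two identities for the matrix $\mathsf m$}\label{app-m}

\begin{identity}\label{id-inv}
The determinants $\mathcal G[\mathsf C_{\tau,\tau'}]$ and $\mathcal G_0[\mathsf C_{\tau,\tau'}]$ are unchanged if $\mathsf n(x)$ is replaced by any traceless matrix $\mathsf n_0+x\,\mathsf n_1$ with square $\delta(x)$.
\end{identity}

\begin{proof}
They are polynomials in the entries of $\mathsf n_0$ and $\mathsf n_1$, invariant under simultaneous conjugation. Such invariants of two traceless $2\times2$ matrices are polynomials in $\tr\mathsf n_0^2$, $\tr\mathsf n_0\mathsf n_1$ and $\tr\mathsf n_1^2$ \cite{Pro76}. These three traces are fixed by $\delta$.
\end{proof}

\begin{identity}\label{id-m}
Let $k,k'$ be linearly independent and $\sinh2u\ne0$. Identify $l\in\mathbb C^4$ with $L=K_l(u)$, and $k,k'$ with $K,K'$. The map $L\mapsto K'\bar KL$ preserves $\mathrm{span}(k,k')$. On the quotient $E$ it induces
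\[
 (k,k')_u+\sinh u\cosh u\;\tilde{\mathsf n}\big(x(u)\big),
\]
where $\tilde{\mathsf n}(x)\in\End E$ is affine in $x$, traceless, and has square $\delta(x)$.
\end{identity}

\begin{proof}
Write $(A,B)=\frac12\tr\bar AB$, so that $A\bar B+B\bar A=2(A,B)$. The trilinear expression
\[
 [A,B,C]=A\bar BC-(A,B)\,C+(A,C)\,B-(B,C)\,A
\]
vanishes for $A=B$ and for $B=C$, so it is alternating. Put $s=\sinh u$ and $c=\cosh u$. The standard basis of $\mathbb C^4$ corresponds to the orthogonal matrices $E_0=c$, $E_1=sc\,\sigma^x$, $E_2=sc\,\sigma^y$, $E_3=s\,\sigma^z$, and
\begin{alignat*}{2}
 [E_1,E_2,E_3]&=-isc\;s^2E_0,&\qquad [E_0,E_1,E_2]&=-isc\;c^2E_3,\\
 [E_0,E_2,E_3]&=-isc\;E_1,& [E_0,E_3,E_1]&=-isc\;E_2 .
\end{alignat*}
Modulo $K$ and $K'$ we have $K'\bar KL=(k,k')_u\,L+[K',K,L]$. This gives the stated form, with $\tilde{\mathsf n}$ affine in $x=s^2$.

The matrix $K'\bar K$ has characteristic polynomial $\chi(z)=z^2-2(k,k')_u\,z+\det K\det K'$. Left multiplication by it on $\End\mathbb C^2$ has characteristic polynomial $\chi^2$. It maps $K$ to $(\det K)\,K'$, and $K'$ to $2(k,k')_uK'-(\det K')\,K$. Its characteristic polynomial on their span is thus $\chi$, and hence it is $\chi$ on $E$ as well. This means that $\tr\tilde{\mathsf n}=0$ and $\tilde{\mathsf n}^2=\delta$.
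\end{proof}

\section{The curve of eigenvalues near $\eta=0$}\label{app-curve}

We prove Lemma~\ref{lem-curve}. We verify its conclusions at one point with $\eta=0$, and then show that they are stable.

\paragraph{Extension to $\eta=0$.}
Choose the $x(\xi_n)$ distinct and different from $0$ and $-1$. By \eqref{decomp} and Lagrange interpolation,
\[
 \mathsf t_n^-(l)=b_n(l)-\sum_{m=1}^NB_{nm}\,\mathsf t_m^+(l),\qquad
 B_{nm}=\frac{\sinh2\xi_n}{\sinh2\xi_m}\prod_{i\ne m}\frac{x_n^--x_i^+}{x_m^+-x_i^+},
\]
where $b_n$ is a scalar linear form. The matrix $B$ is holomorphic at $\eta=0$, where it is the identity. By Lemma~\ref{lem-local}, $b_n$ is then holomorphic there too, and so are the equations of $\mathcal C$.

At $\eta=0$, the operator $\mathsf t_n^+(l)$ is the $2\times2$ matrix $c_nK_{k^-}(\xi_n)K_l(\xi_n)$ acting on site $n$, and $\mathsf t_n^-(l)$ is its adjugate. The $n$-th equation of $\mathcal C$ is the characteristic equation of this matrix. Joint eigenvectors are tensor products of one-site eigenvectors.

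\paragraph{The base point.}
Take $\eta=0$, $k^-=(1,0,0,0)$ and $k=(0,1,0,0)$. Then $\mathsf t_n^+(k)$ is a non-zero multiple of $\sigma_n^x$, so the joint spectrum is simple. Also $\mathsf t_n^+(l)$ is a non-zero multiple of $K_l(\xi_n)$. For each $n$, consider the following surfaces in $\mathbb P^3$:
\begin{itemize}
\item the cone $l_3^2+\cosh^2\xi_n\,(l_1^2+l_2^2)=0$, on which $K_l(\xi_n)$ has a double eigenvalue;
\item the two planes $l_3=\pm i\cosh\xi_n\;l_2$, on which $K_l(\xi_n)$ is triangular in the eigenbasis of $\sigma^x$;
\item the quadric $\det K_l(\xi_n)=0$.
\end{itemize}
These $4N$ surfaces are irreducible and pairwise distinct. We choose a line $\Lambda$ which meets their union transversally at smooth points. In particular $\Lambda$ avoids $k$ and the common vertex of the cones.

The curve $\mathcal C$ is then the fibered product of $N$ double covers of $\Lambda$ with simple and disjoint branch points. So its equations have maximal rank everywhere, and they have no non-zero solution with $k'=0$. No $K_{k'}(\xi_n)$ is scalar along $\Lambda$, so all joint eigenspaces are lines.

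Let us locate the zeros of the overlaps. Fix $\tau$. In the eigenbasis of $\sigma^x$ whose first vector is the $n$-th factor of $\ket\tau$, write
\[
 \mathsf t_n^+(k')=\begin{pmatrix}\alpha&\beta\\ \gamma&\alpha'\end{pmatrix}.
\]
The equations $\beta=0$ and $\gamma=0$ are those of the two planes. The $n$-th factor of $\moy{\tau\,|\,\tau'}$ is the first component of a right eigenvector of this matrix. It vanishes only if $\beta=0$ and $t_n'^+=\alpha'$. Such a point lies on no cone, so $\alpha\ne\alpha'$ and $\mathcal C$ is unramified over $\Lambda$ there. The eigenvector is locally $(\beta,\,t_n'^+-\alpha)$, and the zero is simple. The same argument applies to the $n$-th factor of $\moy{\tau'\,|\,\tau}$, with $\gamma$ in place of $\beta$.

By the choice of $\Lambda$, at most one of these $2N$ factors vanishes at any point, and all the $K_{k'}(\xi_m)$ are invertible when one does. If the vanishing factor is the $n$-th one of $\moy{\tau\,|\,\tau'}$, then $\bra\tau X_n\ket{\tau'}\neq0$ for a suitable $X$. The same is true with $\tau$ and $\tau'$ exchanged.

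\paragraph{Stability.}
We now vary all the parameters in a small neighborhood of the base point. By compactness, the equations keep maximal rank and $k'$ stays non-zero. The curves $\mathcal C$ therefore form a smooth family of complete intersections, each with $2^N$ sheets over $\Lambda$. A complete intersection of positive dimension in projective space is connected \cite[Exercise III.5.5]{Har77}. This proves (a).

By semicontinuity, the joint eigenspaces have dimension at most one on $\mathcal C$. Over an open subset of $\Lambda$ there are still $2^N$ distinct joint eigenvalues, and they exhaust the fibers. The existence of a joint eigenvector is an analytic condition, so it holds on the whole connected curve. The eigenspaces are thus kernels of holomorphic matrices of constant rank. They form line bundles which are also holomorphic in the parameters. This proves (b).

By compactness and Hurwitz's theorem, the zeros of $\moy{\tau\,|\,\tau'}\moy{\tau'\,|\,\tau}$ remain simple and close to those at the base point. The non-vanishing conditions found there persist. This proves (c).

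It remains to remove the hyperplane $\eta=0$ from the neighborhood. The inhomogeneities are generic on the rest, because $x_n^+-x_n^-=\sinh\eta\,\sinh2\xi_n$ and the other conditions hold at the base point.

\end{document}
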